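\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}

\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\nn}{\nonumber}

\title{Ghost-free $f(R)$ supergravity and the $R^3$ obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The standard old minimal completion of $f(R)$ gravity has a ghost, and the ghostbuster mechanism removes it only together with all the terms $R^n$, $n\geq3$. For every analytic $f$ with $f(0)=0$, $f'>0$ and $f''>0$, we construct a ghost-free completion which keeps all of these terms, down to any prescribed negative value of $R$. It needs neither matter nor constrained superfields, and it has a stable Minkowski vacuum with spontaneously broken supersymmetry. We then show that the vacuum of a ghost-free completion can be supersymmetric if and only if $f'''(0)=0$. The obstruction applies to every local analytic action of the old minimal multiplet, with any finite number of derivatives: an $R^3$ term implies negative-norm fermions on solutions arbitrarily close to the supersymmetric vacuum.}

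\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Higher-derivative corrections to gravity usually come with an Ostrogradski ghost~\cite{Woodard}. The $f(R)$ models are a well-known exception. They are equivalent to Einstein gravity with one scalar field, which is healthy for $f'>0$ and $f''>0$~\cite{DeFelice}. The simplest of them is the Starobinsky model of inflation~\cite{Starobinsky}, whose $R^3$ correction has received renewed attention in view of recent CMB data~\cite{Gialamas,AMN}. It is natural to ask which $f(R)$ models remain ghost-free in supergravity (SUGRA).

In old minimal SUGRA, Cecotti found that the $R+R^2$ model is dual to a healthy system with two chiral superfields, while his completion of $R^n$ with $n\geq3$ has a ghost multiplet~\cite{Cecotti} (see also Ref.~\cite{OzkanPang}). Several remedies are known. One can impose a nilpotent constraint on the curvature superfield~\cite{FeKR}, so that supersymmetry (SUSY) is realized nonlinearly. One can also add a propagating matter superfield~\cite{Diamandis}. Fujimori, Nitta, Ohashi and Yamada~\cite{FNOY} gauged the ghost away with an auxiliary vector superfield, using the ghostbuster mechanism of Ref.~\cite{FNY}. In their model, however, all the terms $R^n$ with $n\geq3$ disappear, and matter is introduced to stabilize the potential. Recently, Antoniadis, Markou and Nanopoulos gave a completion of an arbitrary $f(R)$ with three chiral superfields~\cite{AMN}, which was coupled to matter in Ref.~\cite{AENOV}. The third superfield has no kinetic term on the $f(R)$ trajectory, but away from it the K\"ahler metric is indefinite, as we recall in Sec.~\ref{review}.

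A different approach uses higher-derivative operators which do not make the auxiliary fields propagate~\cite{CFG,Khoury,Koehn}. With them, Farakos, Kehagias and Riotto obtained an $R^4$ term in both minimal formulations~\cite{FaKR}. Ferrara, Kallosh, Linde and Porrati obtained all the powers $n\geq4$ in new minimal SUGRA~\cite{FKLP}, and remarked that $R^3$ has no SUSY version; the invariants they consider start at quartic order. In old minimal SUGRA, $R^3$ invariants do exist~\cite{Cecotti,OzkanPang,AMN}. There are infinitely many, since one may add any invariant without a purely metric part, and one might hope that some combination is degenerate enough to avoid the ghost.

In this paper, we settle this question for pure old minimal SUGRA. Let $f$ be analytic on an open interval $J\ni0$, with
\begin{align}
f(R)=R+\frac{R^2}{6m^2}+\frac{f_3}{6}R^3+\cdots,\qquad f'>0,\quad f''>0\quad\text{on }J. \label{f}
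\end{align}
We obtain the following results, whose terms are defined in Sec.~\ref{review}.
\begin{enumerate}
\item[(I)] For every such $f$ and every $\mu>0$, there is a ghost-free completion on the part $R>-12\mu^2$ of $J$. It has a stable Minkowski vacuum with spontaneously broken SUSY.
\item[(II)] If $f_3=0$, there is a ghost-free completion on all of $J$ with a stable SUSY Minkowski vacuum.
\item[(III)] If $f_3\neq0$, every completion with a SUSY Minkowski vacuum has a ghost on solutions arbitrarily close to that vacuum.
\end{enumerate}
The models in (I) and (II) have the same fields as the $R+R^2$ model. The three scalars other than the scalaron have positive kinetic and mass terms along the whole $f(R)$ trajectory.

Result (II) is the closest to earlier work. It is an old minimal counterpart of Ref.~\cite{FKLP}, built from the operator of Ref.~\cite{FaKR}, to which we add control of the fermions and of stability at finite curvature. Result (I) borrows from Refs.~\cite{Cribiori,Liberated} the idea of dividing by an auxiliary field with a nonzero expectation value. SUSY-breaking vacua of pure $R+R^2$ SUGRA were found in Refs.~\cite{Hindawi,Dalianis}. To our knowledge, (I) is the first ghost-free completion of $R^3$ without matter or constraints, and (III) is the first no-go theorem for it which does not rely on an ansatz for the action. Reproducing only the scalaron potential in matter-coupled SUGRA is a different problem, for which we refer to Refs.~\cite{KLR,CecottiKallosh,Gialamas}.

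The rest of the paper is arranged as follows. In Sec.~\ref{review}, we fix the notation and recall the origin of the ghost. We construct the models (I) and (II) in Sec.~\ref{models} and prove (III) in Sec.~\ref{nogo}. Sec.~\ref{conclusion} contains our conclusions, and Appendix~\ref{exist} establishes the existence of the backgrounds used in the proof.

\section{Higher-curvature terms in old minimal supergravity}
\label{review}

In this section, we define what we mean by a completion. We set $M_{\rm Pl}=1$ and use the superconformal notation of Refs.~\cite{FNOY,FVP}, with signature $(-,+,+,+)$. For two-component spinors and Poincar\'e superspace we follow Ref.~\cite{WB}.

Let $S_0$ be the chiral compensator and $\Sigma$ the chiral projector. Einstein SUGRA is $[-\frac32S_0\bar S_0]_D$. In the gauge $S_0=1$ its bosonic Lagrangian is $\frac12R+3A^2-3|M|^2$, where $M$ is the F-component of $S_0$, $A_a$ is the auxiliary vector and $A^2=A_aA^a$. We use the curvature superfield of weight zero,
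\begin{align}
S\equiv\frac{\cR}{S_0}=\frac{\Sigma(\bar S_0)}{S_0^2}=(S,\chi,F), \label{S}
\end{align}
whose bosonic components in this gauge are
\begin{align}
S=-\bar M,\qquad F\equiv x+iy,\qquad x=\frac R6+A^2+2|S|^2,\qquad y=-\nabla_aA^a. \label{xy}
\end{align}

We call an action a \emph{completion} of $f(R)$ if it has the following properties.
\begin{itemize}
\item It depends only on the old minimal multiplet $(e_\mu^a,\psi_\mu,A_a,M)$, and it is invariant under the standard off-shell transformations.
\item There is a constant $s$ such that the Lagrangian reduces to $\frac12\sqrt{-g}f(R)$ for $\psi_\mu=A_a=0$, $S=s$, and every solution of $f(R)$ gravity in the range considered then solves all the equations of motion (E.O.M.). We call these configurations the $f(R)$ sector.
\item The Lagrangian is a function of the fields and finitely many of their derivatives, analytic around the flat configuration of the $f(R)$ sector.
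\end{itemize}
Flat space is a solution because $f(0)=0$. There $F=2|s|^2$, so SUSY is unbroken precisely when $s=0$.

A \emph{ghost} is a linear fluctuation around a bosonic solution which satisfies the constraints, is not pure gauge, and has negative kinetic energy (for a boson) or negative norm (for a fermion). We call a completion ghost-free if there is no ghost on the solutions in an open neighborhood of the $f(R)$ sector.

It is essential to look at a neighborhood. For a K\"ahler potential $K=-3\log\Omega$, the norm of a tangent vector $v^I$ is
\begin{align}
K_{I\bar J}v^I\bar v^{\bar J}=\frac{3}{\Omega^2}|\Omega_Iv^I|^2-\frac3\Omega\,\Omega_{I\bar J}v^I\bar v^{\bar J}. \label{Kmetric}
\end{align}
Up to the normalization of the fields, the dual of the $R^3$ model in Ref.~\cite{AMN} has
\begin{align}
\Omega=1+T+\bar T-|S|^2\left[m^{-2}+\beta(X+\bar X)\right],\qquad\beta\propto f_3 .
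\end{align}
The first term in Eq.~\eqref{Kmetric} can be set to zero by a choice of $v^T$, and the $(S,X)$ block of $\Omega_{I\bar J}$ has determinant $-\beta^2|S|^2$. Hence there is a ghost for every $S\neq0$, although none is visible at $S=0$.

\section{Ghost-free $f(R)$ supergravity}
\label{models}

In this section, we construct the models (I) and (II). We first compute the kinetic terms for a class of actions with one free function, and then choose that function.

\subsection{Action and dual description}

Let us consider
\begin{align}
I&=\left[-\frac32S_0\bar S_0\left(1-\frac{S\bar S}{\mu^2}\right)\right]_D+I_G, \label{action}\\
I_G&=\frac1{16}\int d^4x\,d^4\theta\,E\;\cD^\alpha S\,\cD_\alpha S\;\bar\cD_{\dot\alpha}\bar S\,\bar\cD^{\dot\alpha}\bar S\;G, \label{IG}
\end{align}
where $\mu>0$ and $I_G$ is written in the Poincar\'e superspace of the gauge $S_0=1$. Here $G$ is a real scalar function of $S$, $\cD_aS$, $-\frac14\cD^2S$ and their conjugates. The lowest components of these arguments are $S$, $\partial_aS$ and $F$. The prefactor of $G$ is a product of four fermions, so a purely bosonic term arises only when all four spinor derivatives from the measure act on it. The bosonic part of $I_G$ is therefore $\int\sqrt{-g}\,\Delta\,G$, with~\cite{Koehn}
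\begin{align}
\Delta=|F|^4-2|F|^2|\partial S|^2+|\partial_aS\,\partial^aS|^2,\qquad |\partial S|^2\equiv\partial_aS\,\partial^a\bar S .
\end{align}

Following Ref.~\cite{Cecotti}, we treat $S$ as independent and impose Eq.~\eqref{S} by adding $[3S_0^3T(\cR/S_0-S)]_F$. The identity $[S_0^2T\cR]_F=-\frac12[S_0\bar S_0(T+\bar T)]_D$ gives the equivalent action
\begin{align}
I'=\left[-\frac32S_0\bar S_0\,\Omega\right]_D+\left[S_0^3W\right]_F+I_G,\qquad
\Omega=1+T+\bar T-\frac{S\bar S}{\mu^2},\quad W=-3TS. \label{dual}
\end{align}
Its bosonic Lagrangian, without the factor $\sqrt{-g}$, is
\begin{align}
\cL_B={}&\Omega\left(\frac R2+3A^2-3|M|^2\right)-6A^aj_a+\frac3{\mu^2}\left(|F|^2-|\partial S|^2\right)+\Delta G\nn\\
&-3\left[\bar M\left(F^T-\frac{\bar SF}{\mu^2}\right)+3MTS+F^TS+TF+{\rm c.c.}\right], \label{LB0}
\end{align}
where $\tau={\rm Im}\,T$ and $j_a=\partial_a\tau-{\rm Im}(\bar S\partial_aS)/\mu^2$. The multiplier $F^T$ sets $\bar M=-S$. Using $\Omega$ in place of ${\rm Re}\,T$ as an independent field, we find
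\begin{align}
\cL_B&=\Omega\left(\frac R2+3A^2+6|S|^2-3x\right)-6A^aj_a+6\tau y+\cH, \label{LB}\\
\cH&=\cH_0+\Delta G,\qquad
\cH_0=3x-9|S|^2+\frac3{\mu^2}\left(x^2+y^2-|\partial S|^2-3x|S|^2+3|S|^4\right). \label{H}
\end{align}

This Lagrangian can be read in two ways. Varying $\Omega$ and $\tau$ reproduces Eq.~\eqref{xy} and gives the higher-curvature form
\begin{align}
\cL_B=\cH+\frac6{\mu^2}A^a\,{\rm Im}(\bar S\partial_aS). \label{pureform}
\end{align}
Alternatively, $A_a$, $x$ and $y$ appear in Eq.~\eqref{LB} without derivatives. Eliminating them leaves gravity coupled to the four real scalars in $\Omega,\tau,S$, with only first derivatives of the scalars. In particular $A_a=j_a/\Omega$, which contributes $-3j^2/\Omega$.

\subsection{Fermion kinetic terms}

SUSY is broken on a generic background, so the fermions need a separate check. Consider the terms of $I_G$ which are quadratic in the fermions, in the dual description~\eqref{dual}. Each of them contains an undifferentiated $\chi$ or $\bar\chi$. It comes either from a factor $\cD_\alpha S$ or $\bar\cD_{\dot\alpha}\bar S$ on which no further derivative acts, or from the $\psi_a\chi$ term in $\cD_aS$. The other fermion is $\chi$, $\nabla_a\chi$, an undifferentiated gravitino, or a conjugate of these. Indeed, apart from the explicit gravitino in the density formula, it comes from at most one spinor derivative of $S$, $\cD_aS$, $\cD^2S$ or their conjugates.

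Thus the only derivative terms that $I_G$ adds are of first order and involve $\chi$ alone. Their coefficients are functions of $S$, $F$ and $\partial_aS$, and can be computed in flat superspace. For constant $S$, Lorentz invariance restricts the relevant terms to
\begin{align}
\ell-\frac i2Z_G\left(\bar\chi\bar\sigma^a\partial_a\chi-\partial_a\bar\chi\bar\sigma^a\chi\right)+\bar\chi\bar\sigma^a\chi\left(Y\partial_aF+\bar Y\partial_a\bar F\right),\qquad\ell\equiv|F|^4G,
\end{align}
up to Majorana mass terms. We vary this with $\delta\bar\chi=\sqrt2\,\bar\epsilon\bar F$ and $\delta F=i\sqrt2\,\bar\epsilon\bar\sigma^a\partial_a\chi$. The terms proportional to $\bar\epsilon\bar\sigma^a\chi$ cancel only if
\begin{align}
-i\partial_a\ell_F+\frac i2\left[\partial_a(Z_G\bar F)+Z_G\partial_a\bar F\right]+\bar F\left(Y\partial_aF+\bar Y\partial_a\bar F\right)=0 ,
\end{align}
where subscripts on $\ell$ denote derivatives. The coefficient of $\partial_aF$ gives $Y=i\ell_{FF}/\bar F-\frac i2\partial_FZ_G$. That of $\partial_a\bar F$ then gives $\partial_{\bar F}(|F|^2Z_G)=F\ell_{F\bar F}+\bar F\ell_{\bar F\bar F}$. Since $Z_G$ is real,
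\begin{align}
|F|^2Z_G=F\ell_F+\bar F\ell_{\bar F}-\ell . \label{ZG}
\end{align}
For polynomial $G$ the integration constant vanishes, as one sees at $F=0$. Since $Z_G$ depends only on $G$ and its first derivatives at the given point, Eq.~\eqref{ZG} holds for every $G$.

The effect of $I_G$ is therefore to replace $-3\Omega_{S\bar S}=3/\mu^2$ by $Z\equiv3/\mu^2+Z_G$ in the fermion kinetic term. For $y=\partial_aS=0$, Eqs.~\eqref{H} and \eqref{ZG} give
\begin{align}
x^2Z=x\,\partial_x\cH-\cH-9|S|^2+\frac{9|S|^4}{\mu^2}. \label{Z}
\end{align}
After the usual Weyl rescaling and shift of the gravitino, the derivative terms consist of the Rarita--Schwinger term and a kinetic term for $\chi^I=(\chi^T,\chi)$. By Eq.~\eqref{Kmetric}, the latter has the norm
\begin{align}
\frac3{\Omega^2}|\Omega_I\chi^I|^2+\frac Z\Omega|\chi|^2. \label{fnorm}
\end{align}
The conserved norm of a first-order system is fixed by its time-derivative terms. As in ordinary SUGRA, the gravitino contribution is positive in the gauge $\gamma^i\psi_i=0$. Hence there is no fermionic ghost if $\Omega>0$ and $Z>0$. By continuity, the same holds on nearby backgrounds with small $y$ and $\partial_aS$.

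\subsection{Model with broken supersymmetry}

For any $f$ in Eq.~\eqref{f}, define the Legendre transform
\begin{align}
U(\Omega)=\frac12\left[\rho f'(\rho)-f(\rho)\right]=\frac12\int_0^\rho\rho'f''(\rho')\,d\rho',\qquad\Omega=f'(\rho). \label{U}
\end{align}
It is positive except for a nondegenerate zero at $\rho=0$, that is, at $\Omega=1$.

We take $s=\mu$. On the $f(R)$ sector $\Delta=(R/6+2\mu^2)^4$, which does not vanish for $R>-12\mu^2$. The function
\begin{align}
G=\frac1\Delta\left[\frac12f\left(6x-12|S|^2\right)+k\,y^2-k|\partial S|^2-\kappa|S-\mu|^2-\cH_0\right], \label{GI}
\end{align}
with constants $k,\kappa>0$, is therefore analytic in a neighborhood of that part of the sector. The higher-curvature form~\eqref{pureform} becomes
\begin{align}
\cL_B=\frac12f\left(R+6A^2\right)+k(\nabla_aA^a)^2-k|\partial S|^2-\kappa|S-\mu|^2+\frac6{\mu^2}A^a\,{\rm Im}(\bar S\partial_aS).
\end{align}
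This differs from $\frac12f(R)$ by terms at least quadratic in $A_a$ and $S-\mu$, so the action is a completion of $f(R)$.

In the dual description we use $\rho=6x-12|S|^2$ instead of $x$. The auxiliary E.O.M. are $f'(\rho)=\Omega$ and $y=-3\tau/k$. After $g_{\mu\nu}\to g_{\mu\nu}/\Omega$, we obtain the exact Lagrangian
\begin{align}
\cL_B=\frac R2-\frac{3(\partial\Omega)^2}{4\Omega^2}-\frac{3j^2}{\Omega^2}-\frac k\Omega|\partial S|^2-\frac1{\Omega^2}\left[U(\Omega)+\frac{9\tau^2}k+\kappa|S-\mu|^2\right]. \label{LI}
\end{align}
The scalar metric is positive definite. The potential is non-negative, and its only zero is a nondegenerate minimum at $\Omega=1$, $\tau=0$, $S=\mu$. For the fermions, Eq.~\eqref{Z} at $S=\mu$ gives
\begin{align}
x^2Z=U+6\mu^2\Omega>0 .
\end{align}
This proves (I).

As a check of the fermion calculation, let us look at the super-Higgs relation. In the vacuum $T=\frac12$, so that $m_{3/2}=|W|=\frac32\mu$. The E.O.M. for $\bar M$ in Eq.~\eqref{LB0} gives $\Omega_IF^I=\bar W-\Omega M=-\frac12\mu$. The norm~\eqref{fnorm} of the goldstino direction $F^I$ is then $\frac34\mu^2+6\mu^2=3m_{3/2}^2$, as it must be in Minkowski space.

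\subsection{Model with a supersymmetric vacuum}

Next, let $f_3=0$ and take $s=0$, $\mu=m$. Now $\Delta$ vanishes in the vacuum, so we cannot divide by it. We choose instead
\begin{align}
G=G_0(x)+\frac23m^2G_0(x)^2\left(y^2-|\partial S|^2\right)-3\,r(x)^4|S|^2, \label{GII}
\end{align}
where
\begin{align}
G_0(x)=\frac{f(6x)-6x-6x^2/m^2}{2x^4},\qquad r(x)=\frac3{m^2}-\frac{2\left[f'(6x)-1\right]}x .
\end{align}
Both functions are analytic for $6x\in J$. The regularity of $G_0$ at $x=0$ is the only place where $f_3=0$ is used. From Eq.~\eqref{H},
\begin{align}
\cH=\frac12f(6x)+k\left(y^2-|\partial S|^2\right)-\left[\kappa+6f'(6x)\right]|S|^2+\cdots,
\end{align}
where the ellipsis is of fourth order in $y$, $S$ and $\partial_aS$. Here $k$ and $\kappa$ are the functions
\begin{align}
k&=\frac3{m^2}\left(1+2v+2v^2\right),&v&=\frac13m^2x^2G_0(x),\\
\kappa&=3\left(1+u+u^4\right),&u&=x\,r(x).
\end{align}
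Both polynomials in parentheses are at least $\frac12$ on the real line. Hence $k\geq3/(2m^2)$ and $\kappa\geq3/2$ throughout $J$.

The Lagrangian~\eqref{pureform} again equals $\frac12f(R)$ up to terms at least quadratic in $A_a$ and $S$, so this is a completion. On the $f(R)$ sector the Hessian of $\cH$ in $(x,y)$ is ${\rm diag}(18f'',2k)$. It is invertible, so $x$ and $y$ can be eliminated in a neighborhood. To second order in $\tau$ and $S$, the Einstein frame Lagrangian is
\begin{align}
\cL_B=\frac R2-\frac{3(\partial\Omega)^2}{4\Omega^2}-\frac{3(\partial\tau)^2}{\Omega^2}-\frac k\Omega|\partial S|^2-\frac1{\Omega^2}\left[U(\Omega)+\frac{9\tau^2}k+\kappa|S|^2\right], \label{LII}
\end{align}
where $k$ and $\kappa$ are evaluated at $f'(6x)=\Omega$. The omitted terms contain only first derivatives, so the kinetic terms remain positive near the sector. For the fermions, Eq.~\eqref{Z} gives $Z=U/x^2$, which is positive and tends to $3/m^2$ as $x\to0$.

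The point $\Omega=1$, $\tau=S=0$ is a SUSY Minkowski vacuum, in which all four scalars have mass $m$. This proves (II). Note that the mass term of $S$ is positive on all of $J$. The tachyon of the minimal $R+R^2$ model at large curvature~\cite{KalloshLinde} is thus absent as well.

\section{Ghost from the $R^3$ term}
\label{nogo}

In this section, we prove (III). We take an arbitrary completion with $s=0$, assume that it has no ghost on the non-flat solutions in some neighborhood of the vacuum, and derive $f_3=0$. We assume neither an R-symmetry nor the existence of a dual description.

For the bosons, higher-order E.O.M. need not imply a ghost, because the matrix of highest derivatives can be degenerate. The point of the proof is that rotational symmetry forbids such a degeneracy for the homogeneous spin-$\frac12$ fermion. SUSY then turns this into a restriction on the metric couplings.

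\subsection{Preliminary}

We write the action in superconformal form and set the Weyl multiplet to its flat value. What remains is a globally supersymmetric action for the compensator,
\begin{align}
S_0=1+\Phi,\qquad\Phi=(\phi,\zeta,M).
\end{align}
The Poincar\'e fields are $g_{\mu\nu}=|1+\phi|^2\eta_{\mu\nu}$, $S=-\bar M/(1+\phi)^2$ and $A_\mu\propto\partial_\mu\arg(1+\phi)$. Real $\phi$ with $\zeta=M=0$ lies in the $f(R)$ sector and has $R=-6\Box\phi/(1+\phi)^3$. For such fields, up to total derivatives,
\begin{align}
\cL=-3\phi\Box\phi+\frac3{m^2}(\Box\phi)^2-\frac6{m^2}\phi(\Box\phi)^2-18f_3(\Box\phi)^3+O(\phi^4). \label{metricpart}
\end{align}

We must also impose the E.O.M. of the Weyl multiplet. They set to zero the stress tensor $T^{\mu\nu}$, the U(1) current $j_R^\mu$ and the supercurrent $J^\mu$. When the E.O.M. of $S_0$ hold, superconformal gauge invariance implies that these currents are conserved and that $T^\mu{}_\mu=\gamma_\mu J^\mu=0$.

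Now let all fields depend only on the time $t$. On a bosonic background, isotropy gives $T^{0i}=j_R^i=0$ and $T^{ij}\propto\delta^{ij}$. At linear order in $\zeta$, $J^i$ has no spin-$\frac32$ part, so $\gamma_\mu J^\mu=0$ determines it from $J^0$. The remaining equations are
\begin{align}
T^{00}=0,\qquad j_R^0=0,\qquad J^0=0, \label{constraints}
\end{align}
and all three quantities are constant in time. The first two are the Noether energy and charge of the homogeneous system, and they constrain the background. The last imposes at most four real linear conditions on the solutions $\zeta(t)$. We take space to be a torus, so that these modes are normalizable.

\subsection{Order of the fermion equation}
\label{order}

Additional fermionic modes are known to lead to negative norms unless the system is degenerate; see e.g.\ Ref.~\cite{Kimura}. Here we need a version of this statement which holds for any order and takes the constraint into account.

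We write $\zeta$ as four real components. On a homogeneous background its quadratic Lagrangian is
\begin{align}
\frac i2\,\zeta^T\cO\zeta,\qquad\cO=\sum_{k=0}^nC_k(t)\,\partial_t^k, \label{O}
\end{align}
where $\cO$ is real and formally antisymmetric. The $C_k$ commute with rotations, which act irreducibly on $\mathbb{R}^4$. By Schur's lemma, \emph{each $C_k(t)$ is either zero or invertible}. We may thus work on a time interval where the highest nonzero coefficient $C_n$ is invertible. The solutions of $\cO u=0$ then form a space of dimension $4n$, with coordinates $u,\dot u,\dots,u^{(n-1)}$ at a fixed time.

The norm on this space is the symmetric bilinear form
\begin{align}
B(u,v)=\sum_{k=1}^n\ \sum_{i+j=k-1}(-1)^i\,\partial_t^i\!\left(u^TC_k\right)\partial_t^jv .
\end{align}
It is conserved, since $\dot B=u^T\cO v+v^T\cO u$. Upon quantization, the Hermitian operator $B(u,\zeta)$ squares to a positive multiple of $B(u,u)$, so a negative value means negative-norm states.

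The form $B$ pairs $u^{(i)}$ with $v^{(j)}$ only for $i+j\leq n-1$, and the blocks with $i+j=n-1$ are $\pm C_n$. It is therefore nondegenerate. It vanishes identically on the subspace where $u^{(i)}=0$ for all $i<n/2$, which has dimension $4\lfloor n/2\rfloor$. Consequently $B$ has at least $4\lfloor n/2\rfloor$ directions of each sign.

For $n\geq4$ there are at least eight negative directions, and at least four of them survive the constraint $J^0=0$. They are not pure gauge, because gauge modes have zero norm. Our assumption therefore requires
\begin{align}
C_k=0\qquad\text{for all }k\geq4 \label{cond}
\end{align}
on every non-flat homogeneous solution near the vacuum. For comparison, the $R+R^2$ model has $n=3$ and signature $(8,4)$. The constraint and the residual gauge freedom reduce this to $(4,0)$, which is one healthy Weyl fermion.

\subsection{Small oscillations around the vacuum}

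SUSY acts linearly on $\Phi$, so each order of the expansion in $\Phi$ is separately invariant. There is no linear term, since flat space is a solution. The general quadratic invariant is
\begin{align}
\cL_2=\int d^4\theta\,\bar\Phi\,a(\Box)\Phi+\left(\int d^2\theta\,\Phi\,b(\Box)\Phi+{\rm c.c.}\right),
\end{align}
with polynomials $a$ and $b$. Comparison with Eq.~\eqref{metricpart} gives $a=-3+3\Box/m^2$.

The second term contains $2M\,b(\Box)\phi$. The E.O.M. for $M$ must hold for constant $\phi$ and for the small scalaron oscillations of $f(R)$ cosmology, so $b(0)=b(m^2)=0$. If $b$ were nonzero, it would have degree at least two. The term $\zeta\,b(\Box)\zeta$ would then violate Eq.~\eqref{cond} on those cosmologies. Hence $b=0$.

Up to a constant in $\phi$, the homogeneous linearized solutions are
\begin{align}
\phi=ht+\phi_m(t),\qquad M=M_m(t), \label{lin}
\end{align}
where $\phi_m$ and $M_m$ are arbitrary complex combinations of $e^{\pm imt}$. From the bosonic part of $\cL_2$, namely $-3|\dot\phi|^2-3|M|^2+3(|\ddot\phi|^2+|\dot M|^2)/m^2$, we find at leading order
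\begin{align}
j_R^0\propto{\rm Im}\,h,\qquad T^{00}\propto h_0^2-|h|^2,\qquad
h_0^2\equiv|\dot\phi_m|^2+m^2|\phi_m|^2+\frac{|\dot M_m|^2}{m^2}+|M_m|^2 . \label{Friedmann}
\end{align}
For each nonzero $(\phi_m,M_m)$, the constraints thus allow an expanding and a contracting universe, $h=\pm h_0$.

In Appendix~\ref{exist} we show that each of these is a limit of exact solutions. More precisely, there are exact local solutions and amplitudes $\lambda_j\to0$ such that the fields and any fixed number of their derivatives at $t=0$, divided by $\lambda_j$, converge to those of Eq.~\eqref{lin}. We divide Eq.~\eqref{cond} by $\lambda_j$, take the limit, and average over the two signs of $h$. The result is the following condition.
\begin{quote}
$(\ast)$ The part of $\cO$ which is linear in the background has order at most three when it is evaluated on $\phi=\phi_m$, $M=M_m$.
\end{quote}
It holds at all times, since the set of such backgrounds is invariant under time translations.

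\subsection{Sum rule for the cubic coupling}

Let us assign charges $0,1,2$ to $\phi,\zeta,M$ and the opposite charges to their conjugates. This is a bookkeeping device and need not be a symmetry. For fields with time dependence $e^{-i\omega t}$, the SUSY transformation with parameter $\epsilon$ (and $\bar\epsilon=0$) can be normalized as
\begin{align}
\delta\phi=\epsilon\zeta,\quad\delta\zeta=\epsilon M,\quad\delta M=0,\qquad
\delta\bar\phi=0,\quad\delta\bar\zeta=\omega\epsilon\bar\phi,\quad\delta\bar M=\omega\epsilon\bar\zeta . \label{susy}
\end{align}
Here $\omega$ is the frequency of the barred field, and spinors are contracted with the invariant tensor of the rotation group. This transformation raises the charge by one and preserves the number of barred fields. The neutral cubic terms are therefore invariant by themselves. Their general form is
\begin{align}
P_0\,\phi_1\phi_2\phi_3+P_1\,\phi_1\phi_2\bar\phi_3+P_2\,\phi_1\zeta_2\bar\zeta_3+P_3\,\phi_1M_2\bar M_3-P\,\zeta_1\zeta_2\bar M_3+{\rm c.c.}
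\end{align}
The field with label $i$ has frequency $\omega_i$, with $\omega_1+\omega_2+\omega_3=0$. The coefficients are polynomials in $(\omega_1,\omega_2)$ of arbitrary degree, symmetric in identical fields.

In the variation under Eq.~\eqref{susy}, the coefficients of $\epsilon\zeta\,\phi\phi$, $\epsilon\zeta\,M\bar M$, $\epsilon\bar\zeta\,\phi M$ and $\epsilon\zeta\,\phi\bar\phi$ give, in turn,
\begin{align}
P_0=0,\qquad P_3-2P=0,\qquad P_2+\omega_3P_3=0,\qquad2P_1+\omega_3P_2=0 .
\end{align}
All the couplings are thus fixed by the single symmetric polynomial $P(\omega_1,\omega_2)$. In particular,
\begin{align}
P_1=\omega_3^2P,\qquad P_2=-2\omega_3P .
\end{align}

The amplitudes in $\phi_m$, $M_m$ and their conjugates are linearly independent. Hence $(\ast)$ applies separately to the $\phi\zeta\bar\zeta$ term with $\omega_1=\pm m$ and to the $\zeta\zeta\bar M$ term with $\omega_3=\pm m$:
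\begin{align}
\deg_\omega P(\pm m,\omega)\leq2,\qquad\deg_\omega P(\omega,\mp m-\omega)\leq3. \label{deg}
\end{align}

We now compare with the metric coupling. For real $\phi$ and $\zeta=M=0$, only $P_1$ and its conjugate contribute. The vertex in Eq.~\eqref{metricpart} is even in the frequencies, so we need only the even, symmetric polynomial
\begin{align}
\Pi(\omega_1,\omega_2)={\rm Re}\left[P(\omega_1,\omega_2)+P(-\omega_1,-\omega_2)\right],
\end{align}
which also obeys Eq.~\eqref{deg}. Symmetrizing over the three legs, we obtain
\begin{align}
\sum_{\rm cyclic}\omega_3^2\,\Pi(\omega_1,\omega_2)=-\frac6{m^2}\sum_{i<j}\omega_i^2\omega_j^2-54f_3\,\omega_1^2\omega_2^2\omega_3^2 . \label{match}
\end{align}
Let $\Gamma(\omega)$ be the value of this expression at $(\omega_1,\omega_2,\omega_3)=(m,\omega,-m-\omega)$, and let $\Gamma_4$ be its coefficient of $\omega^4$. The left-hand side gives
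\begin{align}
\Gamma(\omega)=(m+\omega)^2p(\omega)+\omega^2p(-m-\omega)+m^2q(\omega),
\end{align}
where, by Eq.~\eqref{deg},
\begin{align}
p(\omega)\equiv\Pi(m,\omega)=p_0+p_1\omega+p_2\omega^2,\qquad q(\omega)\equiv\Pi(\omega,-m-\omega),\quad\deg q\leq3 .
\end{align}
These are two restrictions of the same even, symmetric polynomial, so $q(0)=p(0)$ and $q(m)=p(-2m)$. It follows that
\begin{align}
\Gamma(0)=2m^2p_0,\qquad\Gamma(m)=4m^2p(m)+2m^2p(-2m)=6m^2p_0+12m^4p_2,\qquad\Gamma_4=2p_2 .
\end{align}
Eliminating $p_0$ and $p_2$, we arrive at the sum rule
\begin{align}
\Gamma(m)-3\Gamma(0)-6m^4\Gamma_4=0 . \label{sumrule}
\end{align}

On the other hand, the right-hand side of Eq.~\eqref{match} gives
\begin{align}
\Gamma(\omega)=-\frac6{m^2}\left(m^2+m\omega+\omega^2\right)^2-54f_3\,m^2\omega^2(m+\omega)^2 ,
\end{align}
and hence
\begin{align}
\Gamma(m)-3\Gamma(0)-6m^4\Gamma_4=-6m^2(9-3-6)-54f_3m^6(4-6)=108\,m^6f_3 .
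\end{align}
Together with Eq.~\eqref{sumrule}, this forces $f_3=0$ and proves (III).

Let us see how the known models fit in. The $R+R^2$ model has $P=-\frac3{2m^2}(\omega_1^2+\omega_2^2)$, which satisfies both Eq.~\eqref{deg} and Eq.~\eqref{match}. The model~\eqref{GII} has the same $P$, because $I_G$ starts at quartic order. The invariant $[\cR\bar\cR\,\Sigma(\bar\cR)/S_0^2+{\rm c.c.}]_D$ adds a term proportional to $\omega_1^2\omega_2^2$. This passes the first test in Eq.~\eqref{deg} and fails the second, which probes backgrounds with $M\neq0$. It is the ghost at $S\neq0$ found in Sec.~\ref{review}.

\section{Conclusion}
\label{conclusion}

We have determined which $f(R)$ models of the form~\eqref{f} have a ghost-free completion in pure old minimal SUGRA. With spontaneously broken SUSY, all of them do, and the action is given by Eqs.~\eqref{action} and \eqref{GI}. With a SUSY Minkowski vacuum, the necessary and sufficient condition is $f'''(0)=0$, and the action is given by Eqs.~\eqref{action} and \eqref{GII}. In contrast to the ghostbuster model~\cite{FNOY}, the higher powers of $R$ survive and the vacuum is stable without matter. The no-go theorem also shows that the ghost of the $R^3$ models in Refs.~\cite{Cecotti,OzkanPang,AMN} cannot be removed by adding local invariants of the gravity multiplet which are regular in the vacuum and preserve the $f(R)$ sector.

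Let us comment on the scope of these results. The coefficients $C_k$ with $k\geq4$ can vanish in the vacuum, so the ghost can be very heavy on weak backgrounds. Result (III) does not forbid treating $R^3$ as a small correction in an effective theory with a cutoff below the ghost scale. In (I) and (II) we have established the positivity of the quadratic action on bosonic backgrounds, and we have not studied quantum corrections.

The proof of (III) uses locality and the fact that the homogeneous sector contains a single spin-$\frac12$ field. It does not cover nonlocal actions or additional matter fermions, which could mix with $\zeta$. It also uses the scalar $M$, which is absent in new minimal SUGRA. There the bosonic partners of the scalaron form a massive vector, whose oscillations break isotropy, and the argument of Sec.~\ref{order} does not apply directly. Whether an equally general obstruction holds in that formulation remains open.

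\appendix

\section{Existence of the backgrounds}
\label{exist}

The interactions may contain more derivatives than $\cL_2$, so the usual existence theorem for differential equations does not apply directly. Here we show that the solutions used in Sec.~\ref{nogo} exist nevertheless.

We write $(\phi,M)=\lambda v$ with $v\in\mathbb{R}^4$, and let $v_0(t)$ be the solution~\eqref{lin} with $h=\pm h_0\neq0$. We divide the E.O.M. of $S_0$ and $j_R^0$ by $\lambda$, and $T^{00}$ by $\lambda^2$. The resulting equations are analytic in $\lambda$ and in $z=(v,\dot v,\dots,v^{(N)})$. Here $N$ is any integer which is at least the number of derivatives in these equations and in the $C_k$. Let $z_0$ be the value of $z$ for $v_0$ at $t=0$.

\paragraph{Formal solution\\}
At $\lambda=0$ the E.O.M. are $\Box(\Box-m^2)\phi=0$ and $(\Box-m^2)M=0$. For the initial data of Eq.~\eqref{lin}, with any complex $h$, they can be solved order by order in $\lambda$. The two bosonic constraints are constant in time and, by Eq.~\eqref{Friedmann}, take the form
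\begin{align}
{\rm Im}\,h+O(\lambda)=0,\qquad h_0^2-|h|^2+O(\lambda)=0 .
\end{align}
Their Jacobian with respect to $({\rm Re}\,h,{\rm Im}\,h)$ is invertible at $h=\pm h_0$, so they determine $h$ as a power series in $\lambda$. We obtain a formal solution $\hat v(t,\lambda)$ of all the equations, with components in $\mathbb{R}[[t,\lambda]]$ and $\hat v(t,0)=v_0(t)$.

\paragraph{Reduction to an explicit equation\\}
Let $\mathcal A$ be the ring of real convergent power series in $(\lambda,z-z_0)$. Let $\mathfrak p$ be the ideal of those series which vanish when $\hat v$ is substituted. It is prime, and it contains the rescaled E.O.M. and constraints. Since $\mathcal A$ is Noetherian, $\mathfrak p$ has finitely many generators $g_i$. Their total time derivatives have the form
\begin{align}
\dot g_i=\alpha_i+\beta_i\cdot v^{(N+1)},\qquad\alpha_i\in\mathcal A,\quad\beta_i\in\mathcal A^4 .
\end{align}
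The linear system $\alpha_i+\beta_i\cdot\xi=0$ has the solution $\xi=\hat v^{(N+1)}$ over the fraction field of $\mathbb{R}[[t,\lambda]]$. Its coefficients lie in the fraction field of $\mathcal A/\mathfrak p$, so it also has a solution in this subfield. That is, there are $D\in\mathcal A\setminus\mathfrak p$, $w\in\mathcal A^4$ and $c_{ij}\in\mathcal A$ such that
\begin{align}
D\,\alpha_i+\beta_i\cdot w=\sum_jc_{ij}\,g_j .
\end{align}
Where $D\neq0$, the explicit equation $v^{(N+1)}=w/D$ has local solutions, and along them $\dot g_i=\sum_jc_{ij}g_j/D$. If all the $g_i$ vanish initially, they vanish throughout, and $v$ then solves the original equations exactly.

\paragraph{Initial data\\}
It remains to find real points with $g_i=0$ and $\lambda D\neq0$ arbitrarily close to $(0,z_0)$. We use Artin's approximation theorem~\cite{Artin}: if a system of real analytic equations has a formal power series solution, then it has a convergent solution which agrees with it to any prescribed order.

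The system $g_i(\lambda,z)=0$ has the formal solution $\hat z(t,\lambda)$ built from $\hat v$, and $D(\lambda,\hat z)\neq0$ as a series. A convergent solution $z(t,\lambda)$ which agrees with $\hat z$ to sufficiently high order therefore has $z(0,0)=z_0$ and $D(\lambda,z(t,\lambda))\not\equiv0$. We can thus choose $(t_j,\lambda_j)\to(0,0)$ with $\lambda_jD\neq0$. Taking $z(t_j,\lambda_j)$ as initial data at $t=0$ gives the required sequence of exact solutions. They are non-flat for large $j$, because $(\phi_m,M_m)\neq0$.

\end{document}
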